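\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\medskip}

\title{Zeros of partial sums of the Riemann zeta function:\\ a half-normal law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the horizontal distribution of the zeros of the partial sums
\[
\zeta_X(s):=\sum_{n\le X}n^{-s}.
\]
Choose a zero $\beta+i\gamma$ uniformly among those with $0<\gamma\le T$. We prove that as $X\to\infty$, uniformly for $\log T\ge(\log X)^{C_0}$ with $C_0$ an absolute constant,
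\[
\frac{(\beta-\frac12)\log X}{\sqrt{\frac12\log\log X}}\ \xrightarrow{\ \text{law}\ }\ |N|,
\]
where $N$ is a standard Gaussian variable. Thus almost all the zeros lie strictly to the right of the critical line, although the mean of their real parts is known to tend to $0$. In the wider range $X\le\sqrt T$, we show that almost all the zeros cluster around the critical line. This turns an upper bound of Gonek and Ledoan into an asymptotic formula: for fixed $\sigma<1/2$,
\[
\sum_{0<\gamma\le T,\ \beta>\sigma}(\beta-\sigma)\sim\Big(\frac12-\sigma\Big)\frac{T}{2\pi}\log X .
\]
The proofs rest on the study of $\zeta_X$ near a uniformly chosen height.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

The zeros of $\zeta_X$ have been studied since Tur\'an \cite{Tur48} observed that the Riemann hypothesis would follow if $\zeta_X$ had no zeros in $\re s>1$ for large $X$. Montgomery \cite{Mon83} showed that there are in fact zeros to the right of $1+c\log\log X/\log X$ for every $c<4/\pi-1$, and this constant is optimal \cite{MV01}. These results concern the extreme zeros. Much less is known about a typical zero, despite the computations of Spira \cite{Spi68} and of Borwein, Fee, Ferguson and van der Waall \cite{BFFW07}.

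\medskip
Let us fix the notation. Throughout, $X$ is a large integer and
\[
U:=\log X,\qquad L:=\log\log X,\qquad \kappa:=\sqrt{L/2}.
\]
We denote by $\mathcal Z_X(T)$ the set of zeros $\rho=\beta+i\gamma$ of $\zeta_X$ with $0<\gamma\le T$, counted with multiplicity, and by $\mathcal N_X(T)$ their number. Implied constants are absolute, and $u_+:=\max(u,0)$. It is known, see \cite[Theorem 2]{GL10}, that
\begin{equation}\label{eq.total}
\mathcal N_X(T)=\frac{T}{2\pi}\log X+O(X).
\end{equation}

The horizontal distribution of these zeros was investigated by Gonek and Ledoan \cite{GL10}. They proved a density estimate showing that few zeros lie far to the right of $\re s=1/2$. They also showed that the mean of the real parts tends to $0$ when $X=o(T)$. Finally, for $\sigma<1/2$, they bounded $\sum(\beta-\sigma)_+$ from above, with main term $(\frac12-\sigma)\frac{T}{2\pi}\log X$. Results of this type were later obtained for other $L$-functions, see e.g. \cite{RV19}. They leave open where most of the zeros are. Do they cluster around the critical line, so that the last bound is an asymptotic formula? If so, at which scale, and what proportion lies on each side? To our knowledge, these questions have remained open even when $T$ tends to infinity before $X$.

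\medskip
We answer the first question for all $X\le\sqrt T$, and all of them when $\log T\ge(\log X)^{C_0}$. In that range, the zeros lie to the right of the line, at a distance of order $\kappa/U$, and their limit law is half-normal.

\medskip
Our strategy comes from the work of Angst, Pautrel and Poly \cite{APP22} on trigonometric polynomials with dependent coefficients, which builds on \cite{SZ54,AP21}. They write a number of zeros as an expectation over a uniform base point, seen from which the polynomial looks like a Gaussian process with a random amplitude. A logarithmic moment bound then justifies the passage to the limit. They also identify what happens at a point $x$ where the spectral density $\psi$ vanishes. There the variance is governed by the integral $\int\psi(x-u)\sin^{-2}(u/2)\,du$, created by the sharp truncation of the sum, and this changes the density of zeros.

The same competition drives our problem. At a uniform height, the numbers $p^{-it}$ behave like independent phases. Given the small primes, the role of $\psi$ is played by $|F(\frac12+i\tau)|^2$, where $F$ is a random Euler product. At $\sigma=\frac12+y/U$, the bulk of the sum has size $e^{G}$, where $G=\log|F(\frac12)|$ is the endpoint of a random walk. The truncation contributes a term governed by $\int|F(\frac12+i\tau)|^2\tau^{-2}d\tau$, suitably regularized at $0$. We show that this term has size $e^{M-y}$, where $M$ is the \emph{maximum} of the same walk. Zeros occur where the two terms balance, that is at $y=M-G$, and L\'evy's theorem on Brownian motion gives the half-normal law.

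\medskip
We also borrow from the theory of random multiplicative functions. Isolating the primes above $\sqrt X$, and relating the conditional variance to critical multiplicative chaos through Plancherel's formula, are due to Harper \cite{Har20}. Splitting the Euler product according to the size of $\tau$ appears in Gerspach's work on pseudomoments \cite{Ger22}. Tail bounds and almost sure bounds for the random model of $\zeta_X(\frac12+it)$ are given in \cite{AHZ21,Hardy24}. Our comparison with this model is in the spirit of \cite{Har23}.

\subsection{Main results and comments}

Let $N$ be a standard Gaussian variable. The main result is the following.

\begin{thm}\label{thm.main}
There is an absolute constant $C_0$ such that, as $X\to\infty$ and uniformly for $T\ge\exp(U^{C_0})$, we have for every $x\in\R$
\[
\frac{1}{\mathcal N_X(T)}\,\#\Big\{\rho\in\mathcal Z_X(T):\ \beta\le\frac12+\frac{x\kappa}{U}\Big\}\longrightarrow\Prob(|N|\le x).
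\]
In particular, the proportion of zeros with $\beta>1/2$ tends to one. Moreover,
\[
\sum_{\rho\in\mathcal Z_X(T)}\Big(\beta-\frac12\Big)_+\sim\frac{T}{2\pi}\sqrt{\frac{\log\log X}{\pi}} .
\]
\end{thm}

\begin{rmk}
For fixed $X$, the real parts of the zeros have a limit distribution as $T\to\infty$, by the theory of almost periodic functions \cite{JT45}. Theorem \ref{thm.main} gives in particular the behavior of this distribution as $X\to\infty$. It is consistent with the real parts having mean zero, because a vanishing proportion of the zeros lies far to the left.
\end{rmk}

When $X$ is a power of $T$, we obtain the clustering with a less precise localization.

\begin{thm}\label{thm.cluster}
Let $X$ be large, $T\ge X^2$ and $1\le\omega\le U$. The proportion of zeros $\rho\in\mathcal Z_X(T)$ with
\[
\Big|\beta-\frac12\Big|>\omega\,\frac{\log\log X}{\log X}
\]
is $O(\omega^{-1/5})$. Furthermore, for fixed $\sigma<1/2$, as $X\to\infty$ and uniformly for $T\ge X^2$,
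\[
\sum_{\rho\in\mathcal Z_X(T)}(\beta-\sigma)_+\sim\Big(\frac12-\sigma\Big)\frac{T}{2\pi}\log X .
\]
\end{thm}

\begin{rmk}
We expect the half-normal law to hold for $X=T^a$ with $0<a<1$, but we do not prove this. We obtain no result for $X>\sqrt T$.
\end{rmk}

Behind Theorem \ref{thm.main} lies a limit theorem for the values of $\zeta_X$. Let $(B_u)_{0\le u\le1}$ be a standard Brownian motion.

\begin{thm}\label{thm.values}
Fix $x\ge0$ and let $t$ be uniform on $[0,T]$. As $X\to\infty$, uniformly for $T\ge\exp(U^{C_0})$,
\[
\frac1\kappa\log\Big|\zeta_X\Big(\frac12+\frac{x\kappa}{U}+it\Big)\Big|\ \xrightarrow{\ \text{law}\ }\ \mathcal R_x:=\max\Big(B_1,\ \max_{0\le u\le1}B_u-x\Big).
\]
\end{thm}

\begin{rmk}
For $x=0$ the limit has the law of $|N|$. This contrasts with Selberg's central limit theorem for $\log|\zeta(\frac12+it)|$, where the limit is $N$.
\end{rmk}

Section \ref{sec.model} treats the random model. In Section \ref{sec.zeros} we return to $\zeta_X$ and prove Theorems \ref{thm.main} and \ref{thm.values}. Section \ref{sec.cluster} contains the proof of Theorem \ref{thm.cluster}. Two technical lemmas are proved in the Appendix.

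\section{A limit theorem for the random model}\label{sec.model}

Let $f$ be a Steinhaus random multiplicative function: $f$ is completely multiplicative, and the $f(p)$ are independent and uniform on the unit circle. The variables $f(n)$ are then orthonormal. We set
\[
S:=\sum_{n\le X}\frac{f(n)}{n^{\sigma}},\qquad\text{where}\quad\sigma=\frac12+\frac yU,\quad 0\le y\le L .
\]
Let $J:=\lfloor L-3\log L\rfloor$, so that $L^3\le Ue^{-J}<eL^3$. For $0\le j\le J$, define
\[
P_j:=\exp(e^j),\qquad F_j(s):=\prod_{p\le P_j}\big(1-f(p)p^{-s}\big)^{-1},\qquad G_j:=\log|F_j(1/2)| .
\]
An integer is called $j$-smooth if all its prime factors are at most $P_j$, and $j$-rough if none is. Finally, put
\[
M:=\max_{0\le j\le J}G_j,\qquad R:=\max(G_J,\,M-y).
\]
The aim of this section is to prove the following approximation.

\begin{prop}\label{prop.model}
Uniformly for $0\le y\le L$, we have $\ \E\,\big|\log|S|-R\,\big|\ll L^{5/12}$.
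\end{prop}

\subsection{Preliminaries on random Euler products}

Mertens' estimates are used below without further mention.

\begin{lma}\label{lm.walk}
We have $\E G_j=0$, and $\E\max_{i\le j\le \min(i+h,J)}(G_j-G_i)^4\ll h^2$ for $h\ge1$. If $y=x\kappa$ with $x\ge0$ fixed, then $R/\kappa$ converges in law to $\mathcal R_x$, and $\E R/\kappa\to\E(|N|-x)_+$.
\end{lma}

\begin{proof}
The variables $-\log|1-f(p)p^{-1/2}|$ are independent, centered and $O(p^{-1/2})$, with variance $1/(2p)+O(p^{-2})$. Hence $G_j-G_i$ has variance $(j-i)/2+O(1)$ and fourth moment $O((j-i)^2)$. Doob's inequality gives the maximal bound.

By the invariance principle for sums of bounded independent variables, $(G_J,M)/\kappa$ converges in law to $(B_1,\max B)$. It is bounded in $L^4$, so expectations converge as well. Finally, $\mathcal R_x=B_1+(\max B-B_1-x)_+$, and $\max B-B_1$ has the law of $|N|$.
\end{proof}

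\begin{lma}\label{lm.ratio}
For $0\le j\le J$, real $\alpha$ with $|\alpha|\le e^{-j}/10$, and $t\in\R$,
\[
\E\left|\frac{F_j(\frac12+\alpha+it)}{F_j(\frac12)}\right|^2\ll(1+e^j|t|)^4 .
\]
\end{lma}

\begin{proof}
Fix $p\le P_j$, and put $a=p^{-1/2}$ and $b=p^{-1/2-\alpha-it}$, so that $|b|^2\le p^{-4/5}$. Expanding in powers of $f(p)$ gives
\[
\E\left|\frac{1-af(p)}{1-bf(p)}\right|^2=1+\frac{|b-a|^2}{1-|b|^2}
\le\exp\left(\frac{\min(4,t^2\log^2p)}{p}+O\Big(\frac{\log p}{e^jp}+\frac1{p^{9/5}}\Big)\right).
\]
The error terms sum to $O(1)$ over $p\le P_j$. In the main term, the primes with $|t|\log p\le1$ contribute $O(1)$, and the others at most $4\log(1+e^j|t|)+O(1)$.
\end{proof}

The next lemma says that a mass of critical multiplicative chaos is negligible at our logarithmic scale. It is proved in Section \ref{app.chaos}.

\begin{lma}\label{lm.chaos}
Let $0\le j\le J$ and $0\le\alpha\le e^{-J}/10$. Then
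\[
Z_j:=e^{2j-J-2G_j}\int_0^{e^{-j}}\big|F_J(\tfrac12+\alpha+it)\big|^2dt
\qquad\text{satisfies}\qquad \E|\log Z_j|\ll\log L .
\]
\end{lma}

\subsection{The upper bound}

We first show that a smooth sum over a window of logarithmic length $e^j$ is controlled by $e^{G_j}$, wherever the window is placed.

\begin{lma}\label{lm.window}
Let $W$ be supported in $[-2,2]$, with $\|W\|_{\mathcal C^4}\ll1$. For $0\le j\le J$ and $b\in\R$, the sum
\[
\Sigma:=\sum_{n\ge1}\frac{f(n)}{\sqrt n}\,W\Big(\frac{\log n-b}{e^j}\Big)
\qquad\text{satisfies}\qquad \E\big[|\Sigma|^2e^{-2G_j}\big]\ll1 .
\]
\end{lma}

\begin{proof}
Factor $n=km$, where $k$ is $j$-smooth and $m$ is $j$-rough, and put $v_m=e^{-j}(\log m-b)$. Then
\[
\Sigma=\sum_m\frac{f(m)}{\sqrt m}\,a_m,\qquad a_m:=\sum_k\frac{f(k)}{\sqrt k}\,W(v_m+e^{-j}\log k),
\]
and $a_m=0$ if $v_m>2$. By Fourier inversion, $W(u)=e^{u/10}\int g(\tau)e^{-i\tau u}d\tau$ with $|g(\tau)|\ll(1+|\tau|)^{-4}$. The Dirichlet series of $F_j$ converges absolutely for $\re s>0$, so
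\[
|a_m|\le e^{v_m/10}\,\Xi,\qquad \Xi:=\int_\R|g(\tau)|\,\Big|F_j\Big(\frac12-\frac{e^{-j}}{10}+i\tau e^{-j}\Big)\Big|\,d\tau .
\]
Minkowski's inequality and Lemma \ref{lm.ratio} give $\E[\Xi^2e^{-2G_j}]\ll1$.

By the classical upper bound sieve, the number of $j$-rough integers in $(1,z]$ is $O(ze^{-j})$. By partial summation, the sum of $1/m$ over those with $v_m$ in a given unit interval is therefore $O(1)$. Conditionally on $(f(p))_{p\le P_j}$, the $f(m)$ are orthonormal, and the mean of $|\Sigma|^2$ is at most
\[
\Xi^2\sum_{m:\ v_m\le2}\frac{e^{v_m/5}}{m}\ll\Xi^2 .\qedhere
\]
\end{proof}

\begin{lma}\label{lm.upper}
We have $\E(\log|S|-R)_+\ll\log L$.
\end{lma}

\begin{proof}
Fix a smooth function $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $v=U-\log n$, we have
\[
\mathbf 1_{n\le X}=\mathbf 1_{v\ge0}\,\eta(v)+\sum_{j=1}^J\big(\eta(ve^{-j})-\eta(ve^{1-j})\big)+\big(1-\eta(ve^{-J})\big).
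\]
We insert this into $S$, noting that $n^{-\sigma}=n^{-1/2}e^{-y}e^{yv/U}$ and $ye^J/U\le1$.

The first term gives $e^{-y}\Sigma_0$, where $\Sigma_0$ involves only $e^{-2}X\le n\le X$. Hence $\E|\Sigma_0|^2\ll1$, and also $e^{-G_0}\le2$. The term of index $j$ gives $e^{-y}\Sigma_j$, with $\Sigma_j$ as in Lemma \ref{lm.window} for $b=U$.

We split the last term with a fixed smooth partition of unity $\sum_i\chi(e^{-J}\log n-i)=1$, where $\chi$ is supported in $[-1,1]$. Only the indices $0\le i\le\lceil Ue^{-J}\rceil$ occur. Absorbing $n^{-y/U}$ into the weights, we obtain $O(L^3)$ sums $\Sigma_i'$ as in Lemma \ref{lm.window}, with $j=J$ and $b=ie^J$. By the definition of $R$,
\[
|S|e^{-R}\le\sum_{j=0}^J|\Sigma_j|e^{-G_j}+\sum_i|\Sigma'_i|e^{-G_J}.
\]
Thus $\E[|S|e^{-R}]\ll L^3$, and Jensen's inequality applied to $\log(1+|S|e^{-R})$ concludes the proof.
\end{proof}

\subsection{The lower bound}

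\begin{lma}\label{lm.lower}
We have $\E\log|S|\ge\E R-O(L^{5/12})$.
\end{lma}

\begin{proof}
Let $A(z)$ be the sum of $f(k)k^{-\sigma}$ over the $J$-smooth integers $k\le z$, and set $\theta:=e^{-J}/20$.

\step{Step 1: reduction to a conditional variance}

The sum $S$ is a polynomial in the $f(p)$, so $\log|S|$ is subharmonic in each of these variables. Replacing $f(p)$ by $0$ for $P_J<p\le\sqrt X$ can therefore only decrease $\E\log|S|$. The resulting sum is
\[
A(X)+\sum_{\sqrt X<p\le X}f(p)\,p^{-\sigma}A(X/p).
\]
For independent variables $\xi_i$ uniform on the circle and complex numbers $c_i$, one has
\[
\E\log\Big|\sum c_i\xi_i\Big|\ge\frac12\log\sum|c_i|^2-O(1),
\]
see \cite{Ull88} or \cite{RTV04}. By rotation invariance, this remains true when one $\xi_i$ is replaced by $1$. We apply it conditionally on $(f(p))_{p\le P_J}$. Since $p^{-2\sigma}\ge e^{-2y}/p$ for $p\le X$, we get
\begin{equation}\label{eq.W}
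\E\log|S|\ge\tfrac12\E\log\mathcal W-O(1),
\end{equation}
where
\[
\mathcal W:=|A(X)|^2+\frac{e^{-2y}}{U}V,\qquad V:=U\sum_{\sqrt X<p\le X}\frac{|A(X/p)|^2}{p}.
\]
For $p>X/2$ we have $A(X/p)=1$. This gives the deterministic bounds
\begin{equation}\label{eq.det}
V\gg1,\qquad\mathcal W\gg U^{-3}.
\end{equation}

\step{Step 2: the contribution of the bulk}

By Rankin's trick,
\[
\E|F_J(\sigma)-A(X)|^2\le X^{-\theta}\prod_{p\le P_J}(1-p^{\theta-1})^{-1}\ll Ue^{-L^3/20}.
\]
In view of \eqref{eq.det}, there is thus a variable $\mathcal E_0\ge0$ with $\E\mathcal E_0\ll1$ such that
\begin{equation}\label{eq.bulk}
|F_J(\sigma)|^2\ll\mathcal W\,(1+\mathcal E_0).
\end{equation}
The variable $\log|F_J(\sigma)|-G_J$ is centered, and its positive part has bounded mean by Lemma \ref{lm.ratio}. It is therefore $O(1)$ in $L^1$.

\step{Step 3: the contribution of the truncation}

Put $a(u)=A(e^u)$. Divide $[0,U/2)$ into $\lceil U^2\rceil$ half-open intervals $I$ of equal length $\Delta\asymp1/U$. By the prime number theorem with its classical error term, the primes with $U-\log p\in I$ satisfy $\sum1/p\gg\Delta/U$. Let $\mu_I$ be the probability measure carried by the corresponding points $U-\log p$, with weights proportional to $1/p$. Then
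\[
\int_I|a(u)|^2du\le2\Delta\int|a|^2d\mu_I+2\int_I\int|a(u)-a(u')|^2\,\mu_I(du')\,du .
\]
The first terms sum over $I$ to $O(V)$. For $u,u'\in I$ we have $\E|a(u)-a(u')|^2\le\sum_{\log k\in I}1/k$. So the second terms have total expectation $O(\Delta U)=O(1)$. Moreover, $\E|a(u)|^2\ll U$ for all $u$, whence
\[
\E\int_{U/2}^\infty|a(u)|^2e^{-2\theta u}du\ll U^2e^{-L^3/20}\ll1 .
\]
The Laplace transform of $a$ at $\theta+it$ is $F_J(\sigma+\theta+it)/(\theta+it)$. Plancherel's formula and \eqref{eq.det} now give
\[
\int_\R\frac{|F_J(\sigma+\theta+it)|^2}{\theta^2+t^2}\,dt=2\pi\int_0^\infty|a(u)|^2e^{-2\theta u}du\ll V(1+\mathcal E_1),
\]
with $\mathcal E_1\ge0$ and $\E\mathcal E_1\ll1$.

Take $\alpha=y/U+\theta$ in Lemma \ref{lm.chaos}, which is allowed for large $X$. Restricting the integral on the left to $[0,e^{-j}]$ shows that it is at least $\frac12e^{J+2G_j}Z_j$. Therefore, for every $0\le j\le J$,
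\begin{equation}\label{eq.edge}
e^{2(G_j-y)}Z_j\ll L^3\,\mathcal W\,(1+\mathcal E_1).
\end{equation}

\step{Step 4: conclusion}

Let $h=\lceil L^{2/3}\rceil$, and let $\mathcal J$ be the set of the $O(L^{1/3})$ multiples of $h$ in $[0,J]$. Put $M'=\max_{j\in\mathcal J}G_j$. By \eqref{eq.bulk} and \eqref{eq.edge},
\[
\tfrac12\log\mathcal W\ge\max(G_J,M'-y)-\big|\log|F_J(\sigma)|-G_J\big|-\sum_{j\in\mathcal J}|\log Z_j|-\mathcal E_0-\mathcal E_1-O(\log L).
\]
By Lemma \ref{lm.chaos}, the subtracted terms have total expectation $O(L^{1/3}\log L)$. By Lemma \ref{lm.walk},
\[
\E(M-M')^4\ll|\mathcal J|\,h^2\ll L^{5/3}.
\]
Hence $\frac12\E\log\mathcal W\ge\E R-O(L^{5/12})$, and \eqref{eq.W} completes the proof.
\end{proof}

Proposition \ref{prop.model} follows from Lemmas \ref{lm.upper} and \ref{lm.lower}, since $|u|=2u_+-u$.

\section{From the limit theorem to the distribution of the zeros}\label{sec.zeros}

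We write $\Prob_T$ and $\E_T$ when $t$ is uniform on $[0,T]$ and $f(n)=n^{-it}$, so that $S=\zeta_X(\sigma+it)$. The symbols $\Prob$ and $\E$ still refer to the Steinhaus model.

\subsection{Zeros as an expectation over the height}

\begin{lma}\label{lm.little}
For $1/2\le\sigma\le1$ and $T\ge1$,
\begin{equation}\label{eq.little}
2\pi\sum_{\rho\in\mathcal Z_X(T)}(\beta-\sigma)_+=T\,\E_T\log|S|+O(U),
\end{equation}
and $\E_T\log^2|S|\ll U^2$.
\end{lma}

\begin{proof}
Both facts are standard. For $\re s\ge2$ we have $|\zeta_X(s)-1|\le\zeta(2)-1<1$. So $\zeta_X$ has no zeros there, and $\log\zeta_X$ is an absolutely convergent Dirichlet series without constant term. In particular, its integral over any vertical segment of $\re s=3$ is $O(1)$.

On the disc of radius $12$ around $s_0=3+it_0$ we have $|\zeta_X|\le X^{10}$. By Jensen's formula and the Borel--Carath\'eodory theorem \cite[\S\S3.9, 9.4]{Tit86}, for $|s-s_0|\le3$,
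\[
\log|\zeta_X(s)|=\sum_{|\rho-s_0|\le6}\log|s-\rho|+O(U),
\]
where the sum has $O(U)$ terms. Similarly, the variation of $\arg\zeta_X$ along horizontal segments from $\re s=3$ to $\re s=1/2$ is $O(U)$. Littlewood's lemma \cite[\S9.9]{Tit86} now gives \eqref{eq.little}. The displayed formula shows that $\log|\zeta_X(\sigma+it)|$ has $L^2$ norm $O(U)$ on each unit interval, which gives the second claim.
\end{proof}

\subsection{Comparison with the random model}

The following lemma defines the constant $C_0$. Its proof is given in Section \ref{app.transfer}.

\begin{lma}\label{lm.transfer}
There is an absolute constant $C_0\ge2$ such that, for $T\ge\exp(U^{C_0})$, $0\le y\le L$ and every $1$-Lipschitz function $h:\C\to\R$,
\[
|\E_Th(S)-\E h(S)|\ll U^{-7}.
\]
\end{lma}

This precision is enough to handle the singularity of the logarithm.

\begin{prop}\label{prop.log}
Let $T$ and $y$ be as in Lemma \ref{lm.transfer}, and let $\varepsilon=U^{-3}$. Then $\Prob(|S|\le\varepsilon)$ and $\Prob_T(|S|\le\varepsilon)$ are $O(U^{-3})$, and
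\[
\E_T\log|S|=\E\log|S|+O(U^{-1/2}).
\]
\end{prop}

\begin{proof}
In the Steinhaus model, the sum $\sum_{X/2<p\le X}f(p)p^{-\sigma}$ is independent of the rest of $S$. It has $n\asymp X/U$ terms, and $p^{-2\sigma}\ge U^{-2}/X$ for each of them. Its characteristic function at a frequency of modulus $r$ is the product of Bessel functions $\prod_pJ_0(p^{-\sigma}r)$. Since $\int_0^\infty|J_0(r)|^n\,r\,dr\ll1/n$ for $n\ge5$, Fourier inversion and H\"older's inequality bound its density by $O(U^3)$. Hence $\Prob(|S|\le r)\ll U^3r^2$ for all $r>0$, and
\[
\E\big(\log(\varepsilon/|S|)\big)_+=\int_0^\varepsilon\Prob(|S|<r)\,\frac{dr}r\ll U^{-3}.
\]
Lemma \ref{lm.transfer}, applied to the $\varepsilon^{-1}$-Lipschitz function $(2-|z|/\varepsilon)_+$, gives $\Prob_T(|S|\le\varepsilon)\ll U^{-3}$. By the Cauchy--Schwarz inequality and Lemma \ref{lm.little},
\[
\E_T\big(\log(\varepsilon/|S|)\big)_+\ll U\cdot U^{-3/2}.
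\]
Finally, $\log|z|=\log\max(|z|,\varepsilon)-(\log(\varepsilon/|z|))_+$. The first term is $\varepsilon^{-1}$-Lipschitz, so its two expectations differ by $O(U^{-4})$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.values} and \ref{thm.main}}

Fix $x\ge0$ and take $y=x\kappa$, which is at most $L$ for large $X$. As $L^{5/12}=o(\kappa)$, Proposition \ref{prop.model} and Lemma \ref{lm.walk} show that, in the Steinhaus model,
\begin{equation}\label{eq.limit}
\frac{\log|S|}\kappa\ \xrightarrow{\ \text{law}\ }\ \mathcal R_x,\qquad\frac{\E\log|S|}{\kappa}\longrightarrow\E(|N|-x)_+ .
\end{equation}
Let $g$ be bounded and Lipschitz on $\R$. We apply Lemma \ref{lm.transfer} to $g(\kappa^{-1}\log\max(|z|,\varepsilon))$, and discard the event $|S|\le\varepsilon$ by Proposition \ref{prop.log}. The convergence in law in \eqref{eq.limit} then holds under $\Prob_T$ too, which proves Theorem \ref{thm.values}.

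\medskip
Now let $\nu$ be the empirical distribution of $(\beta-\frac12)U/\kappa$ over $\mathcal Z_X(T)$, and put $\Phi(x)=\int(u-x)_+\,\nu(du)$. By \eqref{eq.total}, \eqref{eq.little}, Proposition \ref{prop.log} and \eqref{eq.limit}, for every $x\ge0$,
\[
\Phi(x)=(1+o(1))\frac{\E_T\log|S|}{\kappa}+o(1)\longrightarrow\E(|N|-x)_+ .
\]
For $0<\delta<x$ we have
\[
\frac{\Phi(x)-\Phi(x+\delta)}\delta\le\nu((x,\infty))\le\frac{\Phi(x-\delta)-\Phi(x)}\delta .
\]
Letting $X\to\infty$ and then $\delta\to0$ gives $\nu((x,\infty))\to\Prob(|N|>x)$ for every $x>0$. This limit tends to $1$ as $x\downarrow0$, so $\nu((-\infty,0])\to0$. The first assertion of Theorem \ref{thm.main} follows for all real $x$. The second is the convergence $\Phi(0)\to\E|N|=\sqrt{2/\pi}$, combined with \eqref{eq.total}. \qed

\section{Clustering of the zeros in the polynomial range}\label{sec.cluster}

We now prove Theorem \ref{thm.cluster}. Assume $T\ge X^2$, so that $\mathcal N_X(T)\asymp TU$. We use the mean value theorem of Montgomery and Vaughan \cite{MV74}: if the real numbers $\lambda_k$ are $\delta$-separated, then
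\begin{equation}\label{eq.MV}
\E_T\Big|\sum_kb_ke^{i\lambda_kt}\Big|^2\ll\Big(1+\frac1{\delta T}\Big)\sum_k|b_k|^2 .
\end{equation}
The function
\[
H(s):=X^{s-1/2}\zeta_X(s)=X^{-1/2}\sum_{n\le X}(n/X)^{-s}
\]
has the same zeros as $\zeta_X$ and is bounded by $2\sqrt X$ in $\re s\le1/2$. Write $d_\rho=\frac12-\beta$. For $s_0=\frac12-D+it_0$ with $D>0$ and $H(s_0)\neq0$, the Poisson--Jensen inequality in this half-plane and the concavity of the logarithm give
\begin{equation}\label{eq.PJ}
\sum_{d_\rho>0}\log\Big(1+\frac{4Dd_\rho}{|s_0-\rho|^2}\Big)\le\log\frac{\Pi(s_0)}{|H(s_0)|^2},\qquad
\Pi(s_0):=\frac1\pi\int_\R\frac{D\,|H(\frac12+i\tau)|^2}{D^2+(\tau-t_0)^2}\,d\tau .
\end{equation}

\step{Step 1: zeros to the right of the line, and zeros far to the left}

By \eqref{eq.MV}, $\E_T|\zeta_X(\frac12+it)|^2\ll U$. Jensen's inequality and \eqref{eq.little} then give
\begin{equation}\label{eq.right}
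\sum_{\rho\in\mathcal Z_X(T)}\Big(\beta-\frac12\Big)_+\ll TL .
\end{equation}
So the proportion of zeros with $\beta>\frac12+\omega L/U$ is $O(1/\omega)$.

For $\re s\le\frac12-T$, the term $n=X$ dominates and $|H(s)|\ge\frac12X^{-1/2}$. In particular, $d_\rho<T$ for all zeros. Taking $s_0=\frac12-T$ in \eqref{eq.PJ} gives $\sum_{\rho\in\mathcal Z_X(T)}(d_\rho)_+\ll TU$. So the proportion of zeros with $d_\rho>U$ is $O(1/U)$.

\step{Step 2: a large value near most heights}

Put $r=\omega^{1/5}$ and $a_n=X^{-1/2}(n/X)^{U-1/2}$. Then $a_n$ is increasing in $n$, and $m:=\sum_{n\le X}a_n^2\asymp1/U$. Let $k(\tau)=(1-\cos\tau)/(\pi\tau^2)$ be the Fej\'er kernel, whose Fourier transform is $(1-|\xi|)_+$. We have
\[
Q(t):=\int_\R\big|H(\tfrac12-U+it+irU\tau)\big|^2k(\tau)\,d\tau=m+2\sum_{\substack{v<u\le X\\ \gcd(u,v)=1}}b_{u,v}\cos\Big(t\log\frac uv\Big),
\]
where
\[
b_{u,v}=\Big(1-rU\log\frac uv\Big)_+\sum_{g\le X/u}a_{gu}a_{gv}.
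\]
For a given $u$, at most $u/(rU)$ of these coefficients are nonzero. Comparing a monotone sum with an integral,
\[
0\le b_{u,v}\le\sum_{g\le X/u}a_{gu}^2\le\frac1{2Uu}+\max_{g\le X/u}a_{gu}^2,
\qquad \sum_{u\le X/g}a_{gu}^4\ll\frac1{X^2}\Big(\frac X{gU}+1\Big).
\]
It follows that
\[
\sum_{u,v}b_{u,v}^2\ll\frac1{rU}\bigg(\sum_{u\le X}\frac1{U^2u}+\sum_{g\le X}\frac Xg\sum_{u\le X/g}a_{gu}^4\bigg)\ll\frac1{rU^2}\ll\frac{m^2}r .
\]
The frequencies $\pm\log(u/v)$ are $X^{-2}$-separated. By \eqref{eq.MV} and Chebyshev's inequality, $\Prob_T(Q<m/2)\ll1/r$. Again by \eqref{eq.MV}, the part of the integral $Q(t)$ with $|\tau|>r$ has mean $O(m/r)$, and $\Pi(\frac12-U+it)$ has mean $O(U)$.

Call $t$ \emph{good} if $Q(t)\ge m/2$, if the part with $|\tau|>r$ is at most $m/4$, and if $\Pi(\frac12-U+it)\le U^2$. By Markov's inequality, $t$ is good with probability $1-O(1/r)$. For good $t$, there is a point $s_0=\frac12-U+it_0$ with
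\[
|t_0-t|\le r^2U,\qquad|H(s_0)|^2\ge m/4,\qquad\Pi(s_0)\ll r^4U^2 .
\]
The last bound holds because the Poisson kernel at $s_0$ is at most $O(r^4)$ times the one at $\frac12-U+it$.

\step{Step 3: conclusion}

Let $n(t)$ be the number of zeros with $|\gamma-t|\le U$ and $\omega L/U<d_\rho\le U$. For every $t$, Jensen's formula in the disc of radius $4U$ around $3+it$ gives $n(t)\ll U^2$.

If $t$ is good, the right side of \eqref{eq.PJ} at the above point $s_0$ is $O(L)$. Each zero counted by $n(t)$ has $|s_0-\rho|^2\ll r^4U^2$. It therefore contributes $\gg d_\rho/(r^4U)\ge\omega L/(r^4U^2)$ to the left side. Hence $n(t)\ll r^4U^2/\omega=U^2/r$ for good $t$, and so $\E_T\,n(t)\ll U^2/r$.

Each zero of $\mathcal Z_X(T)$ with $\omega L/U<d_\rho\le U$ is counted by $n(t)$ for a set of $t\in[0,T]$ of measure at least $U$. There are thus $O(TU/r)$ such zeros. Together with Step 1, this proves the first assertion of Theorem \ref{thm.cluster}.

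For the second assertion, take $\omega=L$. All but $o(TU)$ zeros then have $\beta=\frac12+o(1)$, which by \eqref{eq.total} gives the lower bound. The upper bound follows from $(\beta-\sigma)_+\le\frac12-\sigma+(\beta-\frac12)_+$ and \eqref{eq.right}. \qed

\section{Appendix}

\subsection{The mass of the critical chaos}\label{app.chaos}

We use the following one-dimensional case of a theorem of Ding, Roy and Zeitouni \cite[Theorem 1.2]{DRZ17}. Let $n\ge3$, and let $(\varphi_r)_{0\le r<n}$ be a centered Gaussian vector such that, for all $r,r'$,
\[
\big|\operatorname{Cov}(\varphi_r,\varphi_{r'})-\log n+\log\max(1,|r-r'|)\big|\le a .
\]
Then, with an error depending only on $a$,
\begin{equation}\label{eq.DRZ}
\E\max_r\varphi_r=\sqrt2\log n-\frac3{2\sqrt2}\log\log n+O_a(1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm.chaos}]
By independence and Lemma \ref{lm.ratio},
\[
\E Z_j\ll e^{j-J}\prod_{P_j<p\le P_J}(1-1/p)^{-1}\ll1 .
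\]
So $\E(\log Z_j)_+\ll1$, and it remains to prove that $\E\log Z_j\ge-O(\log L)$.

Put $n=\lfloor e^{J-j}\rfloor$ and $s_r=\frac12+\alpha+ire^{-J}$ for $0\le r<n$. Then
\[
\int_0^{e^{-j}}|F_J(\tfrac12+\alpha+it)|^2dt\ge\int_0^{e^{-J}}\sum_{r<n}|F_J(s_r+i\tau)|^2d\tau .
\]
The law of $F_J$ is invariant under vertical translations, and $\E G_j=0$. By Jensen's inequality,
\begin{equation}\label{eq.discrete}
\E\log Z_j\ge2(j-J)+\E\,\Psi\big((\log|F_J(s_r)|)_r\big),\qquad\Psi(x):=\log\sum_{r<n}e^{2x_r}.
\end{equation}
The function $\Psi$ is convex and $2$-Lipschitz for the supremum norm. Its third derivative in a direction $v$ is the third cumulant of a variable bounded by $2\|v\|_\infty$, hence is $O(\|v\|_\infty^3)$.

For $\re s\ge1/2$,
\[
\log|F_J(s)|=\re\sum_{p\le P_J}f(p)p^{-s}+\frac12\re\sum_{p\le P_J}f(p)^2p^{-2s}+O(1).
\]
On the segment $s=\frac12+\alpha+it$, $0\le t\le1$, the second sum and its derivative have bounded second moments. Its supremum therefore has bounded mean, and we may remove it at a cost $O(1)$. By convexity, removing the independent centered terms with $p\le P_j$ from the first sum does not increase $\E\Psi$.

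We next replace the remaining $f(p)$, one at a time, by independent standard complex Gaussian variables $g_p$. This is Lindeberg's method, as used for free energies in \cite{CH06}. The moments of order at most two agree, so the total error is $O(\sum_pp^{-3/2})=O(1)$. Since $\Psi(x)\ge2\max_rx_r$, we obtain
\begin{equation}\label{eq.gauss}
\E\,\Psi\big((\log|F_J(s_r)|)_r\big)\ge\sqrt2\,\E\max_r\varphi_r-O(1),\qquad\varphi_r:=\sqrt2\,\re\sum_{P_j<p\le P_J}g_p\,p^{-s_r}.
\end{equation}

Let $t=|r-r'|e^{-J}\le e^{-j}$. We have $\alpha\sum_{p\le P_J}(\log p)/p\ll1$. So the prime number theorem and partial summation give
\begin{align*}
\operatorname{Cov}(\varphi_r,\varphi_{r'})&=\sum_{P_j<p\le P_J}\frac{\cos(t\log p)}{p^{1+2\alpha}}=\int_{e^j}^{e^J}\frac{\cos(tu)}u\,du+O(1)\\
&=\log n-\log\max(1,|r-r'|)+O(1).
\end{align*}
By \eqref{eq.DRZ}, the right side of \eqref{eq.gauss} is at least $2\log n-O(\log L)$. For $n\le2$ this bound is trivial. As $\log n\ge J-j-\log2$, inequality \eqref{eq.discrete} concludes the proof.
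\end{proof}

\subsection{Comparison of the two models}\label{app.transfer}

\begin{proof}[Proof of Lemma \ref{lm.transfer}]
We may assume $h(0)=0$. A large absolute constant $K$ is chosen below, and we set
\[
q:=\lceil U^{2K+135}\rceil,\qquad C_0:=2K+137 .
\]
The symbols $\E^*$ and $\Prob^*$ stand for either model.

For distinct $m,n\le z$ we have $|\E_T(m/n)^{it}|\le2z/T$. So, for two sequences supported in $[1,z]$,
\begin{equation}\label{eq.mean}
\Big|(\E_T-\E)\Big[\sum_ma_mf(m)\,\overline{\sum_nb_nf(n)}\Big]\Big|\le\frac{2z}T\,\|a\|_1\|b\|_1 .
\end{equation}
With $\Lambda$ the von Mangoldt function, define
\[
D(\tau):=\sum_{2\le n\le X}\frac{\Lambda(n)f(n)}{n^{\sigma+i\tau}\log n}.
\]
Consider a monomial of degree at most $2q$ in the real and imaginary parts of values of $D$. By \eqref{eq.mean}, its two expectations differ by at most $2X^{4q}/T$. In the Steinhaus model, $D(\tau)$ is a sum over $p\le X$ of independent centered variables of size $O(p^{-1/2})$. Hoeffding's inequality and \eqref{eq.mean} thus give an absolute constant $C_1\ge1$ such that
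\begin{equation}\label{eq.moments}
\E^*|D(\tau)|^{2r}\le2(C_1rL)^r,\qquad1\le r\le q .
\end{equation}

\step{Step 1: expressing $S$ through few values of $D$}

Let $k=\lceil2U\rceil$ and $e_k(z)=\sum_{i\le k}z^i/i!$. The Dirichlet series of $\log\zeta$ has nonnegative coefficients, and an integer $n\le X$ has at most $k$ prime factors. Therefore
\[
e_k(D(\tau))=\sum_nb_nf(n)n^{-\sigma-i\tau},
\]
where $0\le b_n\le1$, and $b_n=1$ for $n\le X$. Moreover $b_n=0$ unless $n\le X^k$ and all prime factors of $n$ are at most $X$. In particular, $\sum b_n/n\ll U$.

Let $\Theta(u)=\sum_{|\ell|\le U^{30}}c_\ell e^{-i\tau_\ell u}$, with $\tau_\ell=\pi\ell/(kU)$, be the Fej\'er mean of degree $\lfloor U^{30}\rfloor$ of the $2kU$-periodic extension of $\mathbf 1_{[-U,U]}$. Then $0\le\Theta\le1$ and $|c_\ell|\le1$. For $0\le u\le kU$ with $|u-U|\ge U^{-14}$, the tail bound for the Fej\'er kernel gives
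\[
|\Theta(u)-\mathbf 1_{u\le U}|\ll\frac{kU}{U^{30}|u-U|}\ll U^{-14}.
\]
We set
\[
\widetilde S:=\sum_\ell c_\ell\,e_k(D(\tau_\ell))=\sum_nb_n\Theta(\log n)f(n)n^{-\sigma}.
\]
The sum of $1/n$ over $|\log n-U|<U^{-14}$ is $O(U^{-14})$. By orthogonality and \eqref{eq.mean},
\[
\E^*|S-\widetilde S|^2\ll U^{-14},\qquad\E^*|\widetilde S|^2\ll U .
\]

\step{Step 2: truncation}

Fix $K\ge\max(70,2e^2C_1)$. Taking $r=\lceil KL\rceil$ in \eqref{eq.moments} gives $\Prob^*(|D(\tau)|>KL)\ll U^{-2K}$. Let $\widehat S$ be defined like $\widetilde S$, with each $D(\tau_\ell)$ replaced by its projection on the disc $|z|\le KL$. On this disc, $|e_k|$ and $|e_k'|$ are at most $U^K$. Hence $|\widehat S|\ll U^{K+30}$, and $\Prob^*(\widehat S\ne\widetilde S)\ll U^{30-2K}$. It follows that
\[
\E^*|\widetilde S-\widehat S|\ll U^{1/2}U^{15-K}+U^{60-K}\ll U^{-7}.
\]
Let $w\in\R^d$, with $d\ll U^{30}$, be the vector of the real and imaginary parts of the $D(\tau_\ell)$. Then $h(\widehat S)=\Gamma(w)$ for a deterministic function $\Gamma$ with $\|\Gamma\|_\infty\ll U^{K+30}$. This function is $U^K$-Lipschitz for the $\ell^1$ norm. It remains to compare the two expectations of $\Gamma(w)$.

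\step{Step 3: polynomial approximation}

Fix a probability density $\phi$ on $\R$ with a finite first moment, whose Fourier transform is supported in $[-1,1]$. Put $\Omega=U^{K+37}$, and let $\Gamma_1$ be the convolution of $\Gamma$ with $\Omega\phi(\Omega\,\cdot)$ in each coordinate. Then
\[
\|\Gamma-\Gamma_1\|_\infty\ll U^Kd/\Omega\ll U^{-7}.
\]
By Bernstein's inequality, each partial derivative of $\Gamma_1$ of order $r$ is bounded by $\Omega^r\|\Gamma\|_\infty$. Let $\Gamma_2$ be the Taylor polynomial of $\Gamma_1$ at $0$, of degree $2q-1$. By \eqref{eq.moments},
\[
\E^*|\Gamma_1(w)-\Gamma_2(w)|\le\|\Gamma\|_\infty\frac{\Omega^{2q}\,\E^*\|w\|_1^{2q}}{(2q)!}\le2\|\Gamma\|_\infty\Big(\frac{e^2C_1\Omega^2d^2L}{4q}\Big)^q\ll U^{-7},
\]
because $\Omega^2d^2L/q\ll L/U$. Finally, the absolute values of the coefficients of $\Gamma_2$ sum to at most $\|\Gamma\|_\infty e^{\Omega d}$. Therefore
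\[
|(\E_T-\E)\Gamma_2(w)|\le\frac{2\|\Gamma\|_\infty e^{\Omega d}X^{4q}}{T}\le\exp\big(O(U^{2K+136})-U^{2K+137}\big)\ll U^{-7}.
\]
Adding the errors of the three steps proves the lemma.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{APP22} J. Angst, T. Pautrel and G. Poly, Real zeros of random trigonometric polynomials with dependent coefficients, \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{AP21} J. Angst and G. Poly, Variations on Salem--Zygmund results for random trigonometric polynomials: application to almost sure nodal asymptotics, \emph{Electron. J. Probab.} 26 (2021).

\bibitem{AHZ21} M. Aymone, W. Heap and J. Zhao, Partial sums of random multiplicative functions and extreme values of a model for the Riemann zeta function, \emph{J. London Math. Soc.} 103 (2021).

\bibitem{BFFW07} P. Borwein, G. Fee, R. Ferguson and A. van der Waall, Zeros of partial sums of the Riemann zeta function, \emph{Experiment. Math.} 16 (2007).

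\bibitem{CH06} P. Carmona and Y. Hu, Universality in Sherrington--Kirkpatrick's spin glass model, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).

\bibitem{DRZ17} J. Ding, R. Roy and O. Zeitouni, Convergence of the centered maximum of log-correlated Gaussian fields, \emph{Ann. Probab.} 45 (2017).

\bibitem{Ger22} M. Gerspach, Low pseudomoments of the Riemann zeta function and its powers, \emph{Int. Math. Res. Not.} (2022).

\bibitem{GL10} S. M. Gonek and A. H. Ledoan, Zeros of partial sums of the Riemann zeta-function, \emph{Int. Math. Res. Not.} (2010).

\bibitem{Hardy24} S. Hardy, Almost sure bounds for a weighted Steinhaus random multiplicative function, \emph{J. London Math. Soc.} 110 (2024).

\bibitem{Har20} A. J. Harper, Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos, \emph{Forum Math. Pi} 8 (2020).

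\bibitem{Har23} A. J. Harper, The typical size of character and zeta sums is $o(\sqrt x)$, arXiv:2301.04390.

\bibitem{JT45} B. Jessen and H. Tornehave, Mean motions and zeros of almost periodic functions, \emph{Acta Math.} 77 (1945).

\bibitem{Mon83} H. L. Montgomery, Zeros of approximations to the zeta function, in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983.

\bibitem{MV74} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, \emph{J. London Math. Soc.} 8 (1974).

\bibitem{MV01} H. L. Montgomery and R. C. Vaughan, Mean values of multiplicative functions, \emph{Period. Math. Hungar.} 43 (2001).

\bibitem{RTV04} F. Rodriguez-Villegas, R. Toledano and J. D. Vaaler, Estimates for Mahler's measure of a linear form, \emph{Proc. Edinb. Math. Soc.} 47 (2004).

\bibitem{RV19} A. Roy and A. Vatwani, Zeros of partial sums of $L$-functions, \emph{Adv. Math.} 346 (2019).

\bibitem{SZ54} R. Salem and A. Zygmund, Some properties of trigonometric series whose terms have random signs, \emph{Acta Math.} 91 (1954).

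\bibitem{Spi68} R. Spira, Zeros of sections of the zeta function I, II, \emph{Math. Comp.} 20 (1966) and 22 (1968).

\bibitem{Tit86} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Tur48} P. Tur\'an, On some approximative Dirichlet-polynomials in the theory of the zeta-function of Riemann, \emph{Danske Vid. Selsk. Mat.-Fys. Medd.} 24 (1948).

\bibitem{Ull88} D. C. Ullrich, An extension of the Kahane--Khinchine inequality in a Banach space, \emph{Israel J. Math.} 62 (1988).

\end{thebibliography}

\end{document}
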